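\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Watson's integral with three unequal couplings: Borchardt's mean and
genus-two uniformization from the Galois group $\mathrm{O}(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Watson's simple cubic integral, and the lattice Green's function that extends it to all energies,
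reduce to products of two complete elliptic integrals. Delves and Joyce showed that this remains true
when one of the three couplings is changed. With three different couplings the integral has stayed
unevaluated. We prove that it then satisfies an irreducible equation of order five with differential
Galois group $\mathrm{O}(5,\C)$, so that no elliptic evaluation exists. The same group points to curves
of genus two, and our main result is the corresponding closed form: for arbitrary couplings, the Green's
function is the reciprocal of Borchardt's arithmetic--geometric mean of four explicit sums of square
roots. Up to algebraic factors, it is also a determinant of genus-two periods and the square of a Siegel
theta constant. The proof rests on a Landen transformation of the triple integral. That transformation
also evaluates the fully anisotropic face-centered lattice, and every mixture of simple, face-centered
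and body-centered hopping.
\end{abstract}

\section{Introduction}
The Green's function of the cubic lattice with couplings $a_1,a_2,a_3>0$ along the three axes is
\begin{equation}
G(w)=\frac1{\pi^3}\int_0^\pi\!\!\int_0^\pi\!\!\int_0^\pi
\frac{\rmd k_1\,\rmd k_2\,\rmd k_3}{w-a_1\cos k_1-a_2\cos k_2-a_3\cos k_3}.
\label{eq:G}
\end{equation}
It gives the density of states of the nearest-neighbor orthorhombic crystal. Its value at the band edge
$w=a_1+a_2+a_3$ gives the return probability of the general symmetric nearest-neighbor walk on
$\mathbb{Z}^3$.

Progress on \eqref{eq:G} has come one parameter at a time. Watson~\cite{Watson} found the isotropic
band-edge value in 1939, and Montroll~\cite{Montroll} the band-edge value for $a_1=a_2$ in 1956.
Joyce~\cite{Joyce} solved the isotropic case at all energies in 1973. Delves and Joyce~\cite{DJ} did the
same for $a_1=a_2$ in 2001, and the face-centered lattice with two equal couplings followed~\cite{JDZ}.
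Each of these answers is a product of two complete elliptic integrals; see the
surveys~\cite{Guttmann,Zucker}. For three different couplings no evaluation has been available, as far
as we know, even at the band edge.

Our approach is the one by which Nasr and Maillard~\cite{NM} solved the hyperkagome lattice. They find a
quadratic form invariant under the monodromy, deduce that the differential Galois group is orthogonal,
and use $\mathrm{SO}(3)\cong\mathrm{PSL}(2)$ to locate a modular closed form. For \eqref{eq:G} we also
find an invariant quadratic form, this time in five variables. The relevant isomorphism is
$\mathrm{SO}(5)\cong\mathrm{PSp}(4)$, and the closed form is modular of genus two.

The result is short to state. Borchardt's mean~\cite{Borchardt} $\cB(u_0,u_1,u_2,u_3)$ of four positive
numbers is the common limit of the quadratically convergent iteration
\begin{equation}
u_0\mapsto\frac{u_0+u_1+u_2+u_3}{4},\qquad
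u_i\mapsto\frac{\sqrt{u_0u_i}+\sqrt{u_ju_l}}{2}.
\label{eq:borchardt}
\end{equation}
Here and below $(i,j,l)$ is a permutation of $(1,2,3)$, and $r$ runs over $0,1,2,3$. Put
\begin{equation}
\begin{gathered}
E_0=a_1+a_2+a_3,\qquad E_i=a_i-a_j-a_l,\\
A_r=\sqrt{w^2-E_r^2},\qquad u_r=\tfrac12(A_0+A_1+A_2+A_3)-A_r.
\end{gathered}
\label{eq:data}
\end{equation}
We prove (Theorem~\ref{thm:main}) that for all couplings and all $w\ge E_0$,
\begin{equation}
G(w)=\frac{1}{\cB(u_0,u_1,u_2,u_3)}.
\label{eq:main}
\end{equation}
Corollary~\ref{cor:complex} extends this to complex energies, and Theorem~\ref{thm:modular} gives the
genus-two curve and the theta constants. The passage to genus two cannot be avoided: an elliptic
evaluation exists only in the case of Delves and Joyce (Theorem~\ref{thm:noelliptic}).
Formula \eqref{eq:main} is a special case of Theorem~\ref{thm:general}, which evaluates the Green's
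function of every band of degree at most one in each $\cos k_i$.

Borchardt's mean and its relation to genus two are classical. The closest later work is that of
Matsumoto and Terasoma~\cite{MT} on the K3 surfaces branched over six lines~\cite{MSY}. They prove a
Thomae formula and duplication formulas for these surfaces, and express the limits of two four-term
iterations, one of them Borchardt's, as K3 periods. Our five-term Landen transformation was suggested by
this theta-function picture, although its proof uses only elementary facts about Gauss's elliptic
integral. Exceptional isomorphisms of orthogonal groups have also been applied to Feynman integrals by
Duhr~\cite{Duhr}. The contribution of the present paper is the evaluation of the lattice integrals,
together with the proof that \eqref{eq:G} is not elliptic.

\section{Anisotropic cubic lattices and their Green's functions}
\label{sec:lattice}
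Let $P(\bm k)$ be a real polynomial of degree at most one in each $c_i=\cos k_i$:
\begin{equation}
P=w-a_1c_1-a_2c_2-a_3c_3-b_1c_2c_3-b_2c_1c_3-b_3c_1c_2-g\,c_1c_2c_3.
\label{eq:P}
\end{equation}
The $a_i$, the $b_i$ and $g$ are the simple, face-centered and body-centered couplings. We write
$\av{1/P}$ for the average over $[0,\pi]^3$. Let $p_\sigma=P(\pi\sigma)$, $\sigma\in\{0,1\}^3$, be the
values at the corners of this cube. At each point $P$ is a convex combination of them, so $P>0$ if and
only if all $p_\sigma>0$. Assuming this, define the \emph{corner invariants}
\begin{equation}
\begin{gathered}
A_0=\sqrt{p_{000}p_{111}},\quad A_1=\sqrt{p_{011}p_{100}},\quad
A_2=\sqrt{p_{101}p_{010}},\quad A_3=\sqrt{p_{110}p_{001}},\\
F=\sqrt{p_{000}p_{011}p_{101}p_{110}}+\sqrt{p_{111}p_{100}p_{010}p_{001}}.
\end{gathered}
\label{eq:corner}
\end{equation}
For the integrand of \eqref{eq:G} these $A_r$ agree with \eqref{eq:data}. We need three preliminary facts.

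\emph{(i) One-dimensional averages.} Put $x=\cos^2(k/2)$ and $\bar x=1-x$, and let $\av{\cdot}_x$ be the
average over $k\in[0,\pi]$. The letters $y,\bar y$ denote an independent copy. For positive
$\alpha,\beta,\gamma$, the substitution $s=\bar x/x$ gives
\begin{equation}
\av{(\alpha x^2+\beta x\bar x+\gamma\bar x^2)^{-1/2}}_x
=\frac1\pi\int_0^\infty\frac{\rmd s/s}{\sqrt{\alpha/s+\beta+\gamma s}}=:L(\beta,\alpha\gamma).
\label{eq:L}
\end{equation}
Rescaling $s$ shows that only $\beta$ and $\alpha\gamma$ matter. Gauss's integral is
\[
\cK(X,Y)=\av{(Xx+Y\bar x)^{-1/2}}_x=X^{-1/2}\,{}_2F_1\!\left(\tfrac12,\tfrac12;1;1-Y/X\right).
\]
Since $x+\bar x=1$, we have $\cK(X,Y)=L(X+Y,XY)$, and therefore
\begin{equation}
\av{[(X_1x+Y_1\bar x)(X_2x+Y_2\bar x)]^{-1/2}}_x=\cK(X_1Y_2,X_2Y_1).
\label{eq:gauss}
\end{equation}

\emph{(ii) The Green's function depends on five numbers.} Take two quadratic forms
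$Q_h=\alpha_hx^2+\beta_hx\bar x+\gamma_h\bar x^2$, $h=1,2$, and put $\mu_h=\alpha_h\gamma_h$ and
$\kappa=\alpha_1\gamma_2+\alpha_2\gamma_1$. Averaging $(yQ_1+\bar yQ_2)^{-1/2}$ in the two possible orders
gives
\begin{equation}
\av{\cK(Q_1,Q_2)}_x=\av{L(\beta_1y+\beta_2\bar y,\ \mu_1y^2+\kappa y\bar y+\mu_2\bar y^2)}_y.
\label{eq:fubini}
\end{equation}
For \emph{any} five positive numbers $(A;F)=(A_0,A_1,A_2,A_3;F)$, define $\cI(A;F)$ as the right side of
\eqref{eq:fubini} with
\begin{equation}
\begin{gathered}
\beta_1=A_0^2+A_1^2,\qquad\beta_2=A_2^2+A_3^2,\\
\mu_1=A_0^2A_1^2,\qquad\mu_2=A_2^2A_3^2,\qquad\kappa=F^2-2A_0A_1A_2A_3.
\end{gathered}
\label{eq:five}
\end{equation}
The second argument of $L$ is then $(A_0A_1y-A_2A_3\bar y)^2+F^2y\bar y$, which is positive for
$0\le y\le1$. So $\cI$ is real-analytic on $\mathbb{R}_{>0}^5$. Also $\cI(t,t,t,t;2t^2)=1/t$.

\begin{prop}\label{prop:five}
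If $P>0$ has corner invariants $(A;F)$, then $\av{1/P}=\cI(A;F)$.
\end{prop}

\begin{proof}
Let $x=\cos^2(k_1/2)$ and $q_{mn}=p_{0mn}x+p_{1mn}\bar x$. Average over $k_3$ using
$\av{(Xy+Y\bar y)^{-1}}_y=(XY)^{-1/2}$, and then over $k_2$ using \eqref{eq:gauss}. This gives
$\av{1/P}=\av{\cK(Q_1,Q_2)}_x$ with $Q_1=q_{00}q_{11}$ and $Q_2=q_{01}q_{10}$. Multiplying out these two
forms gives \eqref{eq:five}.
\end{proof}

\emph{(iii) The simple cubic relation.} For \eqref{eq:G} one has $Q_1-Q_2=-4a_2a_3(x+\bar x)^2$. The
discriminant of this form vanishes, that is, $(\beta_1-\beta_2)^2=4(\mu_1+\mu_2-\kappa)$. By
\eqref{eq:five},
\begin{equation}
4F^2=4(A_0A_1+A_2A_3)^2-(A_0^2+A_1^2-A_2^2-A_3^2)^2=16\,u_0u_1u_2u_3.
\label{eq:brahma}
\end{equation}
The sum of any two $u_r$ is a sum of two $A_r$, hence positive, and the product of all four is positive.
Thus \emph{every $u_r$ is positive}. This includes $w=E_0$, where $A_0=0$ but $A_1,A_2,A_3,F>0$. We also
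record from \eqref{eq:data} that
\begin{equation}
\begin{gathered}
u_0u_i-u_ju_l=\tfrac12(A_j^2+A_l^2-A_0^2-A_i^2)=4a_ja_l,\\
\sum_ru_r^2=\sum_rA_r^2=4(w^2-a_1^2-a_2^2-a_3^2).
\end{gathered}
\label{eq:ua}
\end{equation}

\section{The Picard--Fuchs system and its irreducibility}
\label{sec:pf}
In this section and the next, $a_1,a_2,a_3$ are fixed, positive and pairwise distinct.

Let $\mathcal A$ be the eight-dimensional algebra of functions of $\eps\in\{\pm1\}^3$. The monomials
$\eps^S=\prod_{i\in S}\eps_i$ are orthonormal for the bilinear form
$(f,f')=\frac18\sum_\eps f(\eps)f'(\eps)$. Put $E=\sum a_i\eps_i$ and $\omega=\eps_1\eps_2\eps_3$, and
define linear operators by $N\eps^S=|S|\eps^S$ and $\Lambda=N-1$. The Bessel relations $I_0'=I_1$ and
$I_1'(t)=I_0(t)-I_1(t)/t$ show that
\begin{equation}
v(t)=\prod_{i=1}^3\big(I_0(a_it)+\eps_iI_1(a_it)\big)\qquad\text{satisfies}\qquad tv'=(tE-N)v.
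\label{eq:bessel}
\end{equation}
The Laplace transform $Y(w)=\int_0^\infty e^{-wt}v(t)\,\rmd t$ has $G(w)$ as the coefficient of $1$, and
it satisfies
\begin{equation}
(w-E)\,Y'=\Lambda Y.
\label{eq:okubo}
\end{equation}
The image of $\Lambda$ is $V=\mathrm{span}\{1,\eps_2\eps_3,\eps_1\eps_3,\eps_1\eps_2,\omega\}$, on which
$\Lambda=\mathrm{diag}(-1,1,1,1,2)$. So $\psi=\Lambda Y$ solves a Fuchsian system of rank five,
\begin{equation}
\psi'=\Lambda\Big(\frac{\psi}{w-E}\Big),\qquad\psi(w)\in V,
\label{eq:system}
\end{equation}
and its first component is $-G$. The map $Y\mapsto\Lambda Y$ sends the solutions of \eqref{eq:okubo} onto
those of \eqref{eq:system}, since its kernel consists of the constants in
$\mathrm{span}\{\eps_1,\eps_2,\eps_3\}$.

\emph{The finite singular points.} These are the values $c$ of $E$. Let
$\delta_\eta=\frac18\prod(1+\eta_i\eps_i)$ be the indicator function of $\eta\in\{\pm1\}^3$. The residue
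of \eqref{eq:system} at $c$ is
\[
R_c\psi=\sum_{E(\eta)=c}\psi(\eta)\,\Lambda\delta_\eta,\qquad\text{where}\quad
(\Lambda\delta_\eta)(\eta)=\tfrac12,\quad(\Lambda\delta_\eta)(-\eta)=0.
\]
Because the $a_i$ are distinct, the sum has one term, except that it has two terms $\pm\eta$ when $c=0$
occurs. Hence $2R_c$ is a projection of rank one or two, and the local exponents are $0$ and $\frac12$.
In particular the monodromy at $w=E_0$ is a reflection.

\begin{lem}\label{lem:local}
The monodromy of \eqref{eq:system} at infinity is unipotent and different from the identity. Neither
\eqref{eq:system} nor its dual has a nonzero rational solution.
\end{lem}

\begin{proof}
The eigenvalues of $\Lambda$ are integers, so the monodromy at infinity is unipotent. A single-valued
solution there is a Laurent series $w^d(\psi_0+\psi_1/w+\cdots)$ with $\psi_0\ne0$ and
\[
\Lambda\psi_0=d\psi_0,\qquad(d-1-\Lambda)\psi_1=\Lambda(E\psi_0).
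\]
If $d=2$ we may take $\psi_0=\omega$. Then $\Lambda(E\omega)=a_1\eps_2\eps_3+a_2\eps_1\eps_3+a_3\eps_1\eps_2$,
which is not in the image of $1-\Lambda$. So $d=\pm1$, and the single-valued solutions form a space of
dimension at most $3+1<5$. This proves the first claim.

A rational solution has no finite pole, because the exponents are $0$ and $\frac12$. If nonzero, it is
therefore $\psi=w\,\omega\sum\lambda_i\eps_i+\psi_1$ with $\psi_1\in V$ and $(\lambda_i)\neq0$. Regularity
at each $c$ requires $R_c\psi(c)=0$. Together these conditions say that $E\omega\sum\lambda_i\eps_i+\psi_1=0$
in $\mathcal A$. The coefficient of $\eps_l$ gives $\lambda_i/a_i+\lambda_j/a_j=0$ for every pair $i\ne j$.
Hence all $\lambda_i$ vanish, a contradiction.

The dual system is $\xi'=-\mathrm{pr}_V\big(\Lambda\xi/(w-E)\big)$, where $\mathrm{pr}_V$ is the
orthogonal projection. Its finite exponents are $0$ and $-\frac12$. A nonzero rational solution is again a
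polynomial, whose degree is an eigenvalue of $-\Lambda|_V$. Up to scale it is $\xi=w\cdot1+\xi_1$.
Regularity at each $c$ now says that $E=\Lambda\xi_1$. This is impossible, since $E\notin V$.
\end{proof}

We obtain irreducibility from the Fourier transform of differential modules, in the manner of
Katz~\cite{Katz}. The input is a theorem of Siegel and Kolchin~\cite{Siegel,Kolchin}: when the $a_i^2$ are
distinct and nonzero, the joint differential Galois group over $\C(t)$ of the three Bessel equations for
$I_0(a_it)$ is $\mathrm{SL}(2,\C)^3$.

\begin{prop}\label{prop:irred}
The system \eqref{eq:system} is irreducible over $\C(w)$.
\end{prop}

\begin{proof}
System \eqref{eq:bessel} is the tensor product of the three Bessel systems, so it is irreducible over
$\C(t)$. It defines a holonomic module, hence one of finite length, over the Weyl algebra
$\cW=\C\langle t,\partial_t\rangle$. By irreducibility, exactly one composition factor survives tensoring
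with $\C(t)$. The others are supported at points. Since \eqref{eq:bessel} is nonsingular for $t\ne0$, each
of them is $\cW/\cW t$.

The isomorphism $t\mapsto-\partial_w$, $\partial_t\mapsto w$ turns \eqref{eq:bessel} into
\eqref{eq:okubo}. It preserves simplicity, and it turns $\cW/\cW t$ into the trivial module
$\cW/\cW\partial_w$. A simple module stays simple or becomes zero on tensoring with $\C(w)$. So
\eqref{eq:okubo} has at most one nontrivial composition factor over $\C(w)$, and the same holds for
\eqref{eq:system}. If \eqref{eq:system} were reducible, the first or the last factor of a composition
series would be trivial. The system or its dual would then have a nonzero rational solution, contrary to
Lemma~\ref{lem:local}.
\end{proof}

\section{A quadratic first integral: the Galois group \texorpdfstring{$\mathrm{O}(5)$}{O(5)}}
\label{sec:galois}
The quadratic form
\begin{equation}
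q(\psi)=\frac18\sum_{\eps\in\{\pm1\}^3}
\frac{\eps_1\eps_2\eps_3\;\psi(\eps)^2}{w-a_1\eps_1-a_2\eps_2-a_3\eps_3}
\label{eq:q}
\end{equation}
is constant along every solution of \eqref{eq:system}. To see this, put $Z=\psi/(w-E)$. Then
$(w-E)Z'=(N-2)Z$ and $q=(\omega Z,(w-E)Z)$, so
\[
\frac{\rmd q}{\rmd w}=2(\omega Z,NZ)-3(\omega Z,Z).
\]
Multiplication by $\omega$ replaces each $S$ by its complement, so $N\omega=\omega(3-N)$ as operators.
As $N$ is symmetric, $(\omega Z,NZ)=3(\omega Z,Z)-(\omega Z,NZ)$, and the derivative vanishes.

\begin{thm}\label{thm:galois}
For pairwise distinct positive couplings, the minimal linear differential operator of $G$ over $\C(w)$ is
irreducible of order five, and its differential Galois group is $\mathrm{O}(5,\C)$.
\end{thm}

\begin{proof}
Let $H$ be the Galois group of \eqref{eq:system}. Taking the first component of a solution is a nonzero
$H$-equivariant map, hence injective by Proposition~\ref{prop:irred}. So the minimal operator of $G$ is
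irreducible of order five, with group $H$.

The form $q$ on the solution space is $H$-invariant, because its coefficients are rational in $w$. It is
nonzero, since \eqref{eq:q} has a pole at $w=E_0$. By irreducibility it is nondegenerate, so
$H\subseteq\mathrm{O}(5,\C)$.

Since five is prime, Clifford's theorem shows that $H^\circ$ is irreducible or diagonalizable. The
nontrivial unipotent element of Lemma~\ref{lem:local} lies in $H^\circ$ and excludes the second case. The
connected irreducible subgroups of $\mathrm{SO}(5,\C)$ are the whole group and $\mathrm{PSL}(2,\C)$
acting on binary quartics. The normalizer of the latter in $\mathrm{O}(5,\C)$ is $\pm\mathrm{PSL}(2,\C)$,
whose nonscalar involutions have eigenspaces of dimensions two and three. But $H$ contains a reflection.
Hence $H^\circ=\mathrm{SO}(5,\C)$, and the reflection gives $H=\mathrm{O}(5,\C)$.
\end{proof}

Following Singer~\cite{Singer}, we ask whether $G$ can be built from equations of order two. Call a germ
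\emph{second-order solvable} if it lies in a tower of differential fields of meromorphic germs
$\C(w)=\mathsf K_0\subset\dots\subset\mathsf K_n$, each step of which is a finite Galois extension or the
Picard--Vessiot extension of an operator of order at most two. This class is closed under algebraic
operations, integration and exponentiation, and under substitution into complete elliptic integrals or any
${}_2F_1$.

\begin{thm}[No elliptic evaluation]\label{thm:noelliptic}
For positive couplings, $G(w)$ is second-order solvable if and only if two of the couplings are equal.
\end{thm}

\begin{proof}
If two couplings are equal, $G$ is an algebraic multiple of a product of two complete elliptic integrals
with algebraic moduli~\cite{DJ}. Suppose they are distinct, and let $H_m$ be the Galois group of
\eqref{eq:system} over $\mathsf K_m$. Each step of the tower is a Picard--Vessiot extension of
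transcendence degree at most four. By the Galois correspondence~\cite{vdPS}, $H_{m+1}$ is a normal
subgroup of $H_m$ of codimension at most four. Since $\mathrm{SO}(5,\C)$ is simple of dimension ten,
induction gives $H_n\supseteq\mathrm{SO}(5,\C)$. This group fixes no nonzero solution, so
$G\notin\mathsf K_n$.
\end{proof}

The group also indicates where to look. The five-dimensional representation of $\mathrm{SO}(5)$ is the
primitive part of the exterior square of the standard representation of $\mathrm{Sp}(4)$. One therefore
expects $G$ to be a $2\times2$ determinant of genus-two periods, and to be preserved by a transformation
that doubles the period matrix. We now construct that transformation directly. From here on the couplings
need not be distinct.

\section{A Landen transformation for the triple integral}
\label{sec:landen}
Put $U_i=A_0A_i+A_jA_l$. Define $T(A;F)=(A^*;F^*)$ on $\mathbb{R}_{>0}^5$ by
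\begin{equation}
\begin{gathered}
A_0^*=\tfrac14(A_0+A_1+A_2+A_3),\qquad A_i^*=\tfrac12\sqrt{U_i+F},\\
(F^*)^2=2A_0^*A_1^*A_2^*A_3^*+\tfrac12F\,(A_0^*)^2+\tfrac1{16}\big(U_1U_2+U_1U_3+U_2U_3+F^2\big).
\end{gathered}
\label{eq:T}
\end{equation}

\begin{thm}\label{thm:landen}
$\cI\circ T=\cI$ on $\mathbb{R}_{>0}^5$.
\end{thm}

The map $T$ is the square of a simpler one, which may leave the real domain. We therefore work in a small
complex neighborhood of $o=(1,1,1,1;2)$. Every radicand in the averages below is then close to $1$. We
take principal roots, and \eqref{eq:L}--\eqref{eq:fubini} remain valid by analyticity.

Let $\av{\cdot}_z$ be the average over the circle $|z|=1$. For small $\alpha,\gamma$, for $(\beta,\mu)$
near $(2,1)$ and for $X,Y$ near $1$, we have
\begin{align}
\av{(\tfrac12\beta+\alpha z+\gamma/z)^{-1/2}}_z&=L(\beta,\mu)\qquad\text{if }16\alpha\gamma=\beta^2-4\mu,
\label{eq:circ1}\\
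\av{[(X+\alpha z)(Y+\gamma/z)]^{-1/2}}_z&=\cK(XY,\,XY-\alpha\gamma).
\label{eq:circ2}
\end{align}
Indeed, the left side of \eqref{eq:circ1} depends on $\alpha,\gamma$ only through their product. For
$\alpha=\gamma$ it is, by definition, $\cK(\frac12\beta+2\alpha,\frac12\beta-2\alpha)=L(\beta,\mu)$. In
\eqref{eq:circ2}, the binomial series gives $(XY)^{-1/2}\,{}_2F_1(\frac12,\frac12;1;\alpha\gamma/XY)$.

\begin{lem}[Half step]\label{lem:half}
For $(A;F)$ near $o$, choose $(A';F')$ near $o$ with
\begin{gather*}
A_0'=\tfrac12(A_0+A_1),\qquad A_1'=\tfrac12(A_2+A_3),\\
(A_2'\pm A_3')^2=U_1\pm F,\qquad 4F'^2=(U_2+F)(U_3+F).
\end{gather*}
Then $\cI(A;F)=\cI(A';F')$.
\end{lem}

\begin{proof}
Write $m=A_0'$ and $n=A_1'$. With the notation \eqref{eq:five}, the binary quadratic form on the left
below vanishes at $o$. It therefore factors over $\C$ as
\begin{equation}
(\beta_1y+\beta_2\bar y)^2-4(\mu_1y^2+\kappa y\bar y+\mu_2\bar y^2)
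=16\,(mb\,y+nc\,\bar y)(m\tilde b\,y+n\tilde c\,\bar y)
\label{eq:factor}
\end{equation}
with $b,c,\tilde b,\tilde c$ small. Since $\beta_1\beta_2=U_2^2+U_3^2-4A_0A_1A_2A_3$, comparison of
coefficients gives
\begin{equation}
4b\tilde b=(A_0-A_1)^2,\qquad 4c\tilde c=(A_2-A_3)^2,\qquad
8mn(b\tilde c+\tilde bc)=U_2^2+U_3^2-2F^2.
\label{eq:coeff}
\end{equation}
In particular $\frac12\beta_1=m^2+b\tilde b$ and $\frac12\beta_2=n^2+c\tilde c$. Now apply, in turn,
\eqref{eq:circ1} with the two linear factors of \eqref{eq:factor}, the definition of $\cK$,
\eqref{eq:gauss}, and \eqref{eq:circ2}:
\begin{align*}
\cI(A;F)
&=\Big\langle\big[y\,(m+bz)(m+\tilde b/z)+\bar y\,(n+cz)(n+\tilde c/z)\big]^{-1/2}\Big\rangle_{y,z}\\
&=\Big\langle\cK\big((m+bz)(m+\tilde b/z),\ (n+cz)(n+\tilde c/z)\big)\Big\rangle_z\\
&=\Big\langle\big[\big(mx+n\bar x+(bx+c\bar x)z\big)
\big(nx+m\bar x+(\tilde cx+\tilde b\bar x)/z\big)\big]^{-1/2}\Big\rangle_{x,z}\\
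&=\av{\cK(Q_1',Q_2')}_x,
\end{align*}
where
\[
Q_1'=(mx+n\bar x)(nx+m\bar x),\qquad Q_2'=Q_1'-(bx+c\bar x)(\tilde cx+\tilde b\bar x).
\]
It remains to compute the five invariants of this pair. We use \eqref{eq:coeff}, together with
$4mn=U_2+U_3$ and $16\,b\tilde bc\tilde c=(U_2-U_3)^2$:
\begin{align*}
\beta_1'&=m^2+n^2,\qquad \mu_1'=m^2n^2,\qquad \beta_2'=m^2+n^2-b\tilde b-c\tilde c=U_1,\\
\mu_2'&=(mn-b\tilde c)(mn-\tilde bc)=\tfrac14F^2,\\
\kappa'&=2m^2n^2-mn(b\tilde c+\tilde bc)=\tfrac14(U_2U_3+F^2)=F'^2-mnF.
\end{align*}
Since $A_2'^2+A_3'^2=U_1$ and $2A_2'A_3'=F$, these are the quantities \eqref{eq:five} for $(A';F')$. Now
\eqref{eq:fubini} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landen}]
Apply the lemma twice, and call the result $(A'';F'')$. Then $A_0''=\frac12(m+n)=A_0^*$ and
$A_1''=\frac12(A_2'+A_3')=A_1^*$. Next,
\[
U_1'=mn+\tfrac12F=(A_2^*)^2+(A_3^*)^2,\qquad F'=2A_2^*A_3^*,
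\]
so we may choose $A_2''=A_2^*$ and $A_3''=A_3^*$. Finally $4F''^2=U_2'U_3'+F'(U_2'+U_3')+F'^2$, where
\begin{gather*}
U_2'U_3'=mnU_1+\tfrac12F(m^2+n^2),\qquad U_2'+U_3'=4A_0^*A_1^*,\\
F'^2=\tfrac14(U_2U_3+F^2)+mnF.
\end{gather*}
Adding the three terms gives $F''=F^*$. Thus $\cI\circ T=\cI$ near $o$. Both sides are real-analytic on
the connected set $\mathbb{R}_{>0}^5$, so they agree everywhere.
\end{proof}

\section{The Green's function in closed form}
\label{sec:closed}
As in Gauss's treatment of the elliptic integral, invariance leads to an evaluation.

\begin{thm}[Arbitrary cubic hopping]\label{thm:general}
For every $(A;F)\in\mathbb{R}_{>0}^5$, the iterates of $T$ converge to a point $(t,t,t,t;2t^2)$ with
$t>0$. Write $t=\cM(A;F)$. Then $\cI=1/\cM$. In particular, every positive $P$ of the form \eqref{eq:P}
satisfies
\begin{equation}
\frac1{\pi^3}\int_{[0,\pi]^3}\frac{\rmd^3k}{P(\bm k)}=\frac1{\cM(A_0,A_1,A_2,A_3;F)},
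\label{eq:general}
\end{equation}
where $(A;F)$ are its corner invariants \eqref{eq:corner}.
\end{thm}

\begin{proof}
Use the coordinates $(A_0,A_1,A_2,A_3,\sqrt{F/2})$. In them $T$ is continuous, nondecreasing in each
variable, and fixes every diagonal point. Along an orbit the largest coordinate therefore does not
increase, and the smallest does not decrease.

The last four coordinates of $T$ increase strictly in all five variables, and $A_0^*$ increases strictly
in the first four. So every coordinate of $T^2$ increases strictly in all five. Consequently $T^2$
strictly lowers the largest coordinate of any nondiagonal point. At a limit point of the orbit it cannot
do so, because the largest coordinate converges along the orbit. Every limit point is thus diagonal, and
the two monotonicity statements force convergence.

By Theorem~\ref{thm:landen} and continuity, $\cI(A;F)=\cI(t,t,t,t;2t^2)=1/t$.
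Proposition~\ref{prop:five} gives \eqref{eq:general}.
\end{proof}

On one hypersurface, the fifth variable can be dropped.

\begin{lem}\label{lem:borchardt}
$\cM\big(A;2\sqrt{A_0A_1A_2A_3}\big)=\cB(A_0,A_1,A_2,A_3)$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_4$ be the elementary symmetric functions of the $A_r$, and let $F=2\sqrt{s_4}$. Then
$U_i+F=(\sqrt{A_0A_i}+\sqrt{A_jA_l})^2$, so $A\mapsto A^*$ is the step \eqref{eq:borchardt}. Moreover
\[
U_1U_2+U_1U_3+U_2U_3=s_1s_3-4s_4,\qquad 8A_1^*A_2^*A_3^*=s_3+s_1\sqrt{s_4}.
\]
The last two terms of $(F^*)^2$ in \eqref{eq:T} therefore add up to
$\frac1{16}s_1(s_3+s_1\sqrt{s_4})=2A_0^*A_1^*A_2^*A_3^*$. So $F^*=2\sqrt{A_0^*A_1^*A_2^*A_3^*}$, and the
argument repeats at every step.
\end{proof}

\begin{thm}\label{thm:main}
\emph{(a)} For all $a_1,a_2,a_3>0$ and $w\ge a_1+a_2+a_3$, with $u_r$ as in \eqref{eq:data},
\[
G(w)=\frac1{\cB(u_0,u_1,u_2,u_3)}.
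\]
\emph{(b)} For real $b_1,b_2,b_3$, put $v_0=w-b_1-b_2-b_3$ and $v_i=w-b_i+b_j+b_l$. If all $v_r>0$, then
\[
\frac1{\pi^3}\int_{[0,\pi]^3}\frac{\rmd^3k}{w-b_1c_2c_3-b_2c_1c_3-b_3c_1c_2}
=\frac1{\cB(v_0,v_1,v_2,v_3)}.
\]
\end{thm}

\begin{proof}
(a) Let $w>E_0$. By \eqref{eq:T}, $T(A;F)$ depends on $A$ only through $\sum A_r$ and the $U_i$. These
are unchanged when $A$ is replaced by $u$, since $\sum u_r=\sum A_r$ and $u_0u_i+u_ju_l=U_i$. Hence
$T(A;F)=T(u;F)$, and $1/G=\cM(A;F)=\cM(u;F)$. By \eqref{eq:brahma}, $F=2\sqrt{u_0u_1u_2u_3}$, so
Lemma~\ref{lem:borchardt} applies.

Now let $w$ decrease to $E_0$. The left side converges by monotone convergence. On the right, the $u_r$
have positive limits, and $\cB(u)=1/\cI(u;2\sqrt{u_0u_1u_2u_3})$ is continuous.

(b) Opposite corners carry equal values of $P$. So $A_r=v_r$ and $F=2\sqrt{v_0v_1v_2v_3}$, and
Lemma~\ref{lem:borchardt} applies directly.
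\end{proof}

Setting $v_r=u_r$ identifies each simple cubic Green's function with a face-centered one. This extends the
known isotropic relation between the two lattices~\cite{JZ} to arbitrary couplings.

\section{The modular parametrization: a curve of genus two}
\label{sec:modular}
We now exhibit the curve predicted in Section~\ref{sec:galois}. The route from the mean to the curve is
Borchardt's~\cite{Borchardt}. The relations \eqref{eq:ua} make the branch points explicit, and they show
that all of them are real.

For $\tau$ in the Siegel upper half-space of degree two, put
\[
\theta_r(\tau)=\sum_{\bm n\in\mathbb{Z}^2}(-1)^{\bm n\cdot\bm e_r}\exp(\pi\mathrm{i}\,\bm n^{\!\top}\tau\bm n),
\qquad(\bm e_r)=\big((0,0),(1,0),(0,1),(1,1)\big).
\]
The $\theta_r^2$ are Siegel modular forms of weight one. We use two classical facts~\cite{Mumford}.

\emph{Duplication.} For purely imaginary $\tau$ the $\theta_r$ are positive, and \eqref{eq:borchardt}
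carries $(\theta_r^2(\tau))$ to $(\theta_r^2(2\tau))$. Hence $\cB(\theta_0^2,\theta_1^2,\theta_2^2,\theta_3^2)=1$.

\emph{Thomae's formula.} Let $R(s)=s\prod_{m=1}^4(s-f_m)$ with $f_1>f_2>f_3>f_4>0$. On the curve
$\upsilon^2=R(s)$, take the standard homology basis whose $A$-cycles surround $[f_4,f_3]$ and $[f_2,f_1]$.
Its period matrix $\tau$ is purely imaginary. The determinant of the half-periods on the $A$-cycles has
absolute value
\begin{equation}
\Omega=\int_{f_4}^{f_3}\!\!\int_{f_2}^{f_1}\frac{(s'-s)\,\rmd s'\,\rmd s}{\sqrt{R(s)R(s')}}.
\label{eq:Omega}
\end{equation}
With $D=(f_1-f_3)(f_2-f_4)$ and $\tilde D=(f_1-f_4)(f_2-f_3)$, the four numbers $\theta_r^4(\tau)$ are, in
some order, $\Omega^2/\pi^4$ times
\begin{equation}
f_1f_3D,\qquad f_2f_3\tilde D,\qquad f_1f_4\tilde D,\qquad f_2f_4D.
\label{eq:thomae}
\end{equation}

\begin{thm}\label{thm:modular}
Let $a_1,a_2,a_3>0$ and $w>E_0$. There is a unique $\rho>1$ with
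\[
\rho^2+\rho^{-2}=\frac{u_0^2+u_3^2-u_1^2-u_2^2}{4a_1a_2}.
\]
The numbers $(f_1,f_2,f_3,f_4)=(\rho u_0u_2,\ \rho u_1u_3,\ u_0u_1/\rho,\ u_2u_3/\rho)$ are strictly
decreasing, and for the corresponding curve
\begin{equation}
G(w)=\frac{2a_3\sqrt{u_0u_1u_2u_3}}{\pi^2}\;\Omega=\frac{\theta_0(\tau)^2}{u_0}.
\label{eq:periods}
\end{equation}
After a relabeling of $\theta_1,\theta_2,\theta_3$, the energy and the couplings are parametrized by
\begin{equation}
4G^2a_ja_l=\theta_0^2\theta_i^2-\theta_j^2\theta_l^2,\qquad
4G^2(w^2-a_1^2-a_2^2-a_3^2)=\theta_0^4+\theta_1^4+\theta_2^4+\theta_3^4.
\label{eq:param}
\end{equation}
\end{thm}

\begin{proof}
Let $h$ be the prescribed value of $\rho^2+\rho^{-2}$. Its denominator is $u_0u_3-u_1u_2$ by
\eqref{eq:ua}, and so
\begin{equation}
u_0u_3h-u_0^2-u_3^2=u_1u_2h-u_1^2-u_2^2
=\frac{(u_0u_1-u_2u_3)(u_0u_2-u_1u_3)}{u_0u_3-u_1u_2}=4a_3^2.
\label{eq:h}
\end{equation}
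In particular $h>u_0/u_3+u_3/u_0$. Thus $\rho$ exists and $\rho^2>u_0/u_3$, which is $f_2>f_3$. The
inequalities $f_1>f_2$ and $f_3>f_4$ follow from \eqref{eq:ua}.

Expanding and using \eqref{eq:h} gives $D=4a_3^2u_0u_3$ and $\tilde D=4a_3^2u_1u_2$. The four numbers
\eqref{eq:thomae} are therefore $4a_3^2u_0u_1u_2u_3\cdot u_r^2$ for $r=0,1,2,3$. Now $u_0$ is the largest
$u_r$, and $\theta_0$ is the largest $\theta_r$. After relabeling the other three,
\[
\theta_r^2=\lambda u_r,\qquad\lambda=2a_3\sqrt{u_0u_1u_2u_3}\;\Omega/\pi^2.
\]
The mean $\cB$ is symmetric and homogeneous, so duplication gives $\lambda\,\cB(u)=1$. By
Theorem~\ref{thm:main}, $\lambda=G$. This proves \eqref{eq:periods}. Multiplying \eqref{eq:ua} by $G^2$
gives \eqref{eq:param}.
\end{proof}

\section{Exact results}
\label{sec:exact}
\emph{(i) P\'olya's problem with arbitrary anisotropy.} Let a walk on $\mathbb{Z}^3$ take each of the two
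unit steps along axis $i$ with probability $a_i/2>0$, where $a_1+a_2+a_3=1$. Its expected number of visits
to the origin is $G(1)$. At $w=1$ we have $A_0=0$ and $A_i=2\varrho_i$, where
$\varrho_i=\sqrt{a_i(1-a_i)}$. Theorem~\ref{thm:main} gives the following.

\begin{cor}
The probability that the walk never returns to the origin is
\[
\cB\big(\varrho_1+\varrho_2+\varrho_3,\ \varrho_2+\varrho_3-\varrho_1,\
\varrho_1+\varrho_3-\varrho_2,\ \varrho_1+\varrho_2-\varrho_3\big).
\]
\end{cor}

\emph{(ii) Complex energies.} Let $\mathbb H$ be the upper half-plane. For $X,Y\in\mathbb H$, let
$\sqrt{XY}$ mean the root in $\mathbb H$, which is the product of the principal roots. Then
\eqref{eq:borchardt} is a holomorphic self-map of $\mathbb H^4$ that does not increase the largest modulus.
Its iterates converge at purely imaginary points, which form a set of uniqueness. By Vitali's theorem they
converge throughout $\mathbb H^4$. The common limit $\cB$ of the four coordinates is holomorphic and
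nonconstant, so it takes values in $\mathbb H$.

\begin{cor}\label{cor:complex}
Let $\mathrm{Im}\,w>0$. Form $A_r$ and $F$ in \eqref{eq:corner} from the principal roots
$\sqrt{p_\sigma}$, and define $A_r^*$ by \eqref{eq:T}, with each root $\sqrt{U_i+F}$ taken in $\mathbb H$.
Then $G(w)=1/\cB(A_0^*,A_1^*,A_2^*,A_3^*)$.
\end{cor}

\begin{proof}
Consider the convex domain of $(w,a_1,a_2,a_3)\in\C^4$ on which all $p_\sigma\in\mathbb H$. There
\[
U_1+F=\big(\sqrt{p_{000}p_{011}}+\sqrt{p_{001}p_{010}}\big)\big(\sqrt{p_{111}p_{100}}+\sqrt{p_{110}p_{101}}\big)
\]
is a product of two elements of $\mathbb H$, and likewise for $U_2+F$ and $U_3+F$. So the $A_r^*$ are
holomorphic with values in $\mathbb H$, and both sides of the claim are holomorphic. For real parameters
with $a_i>0$ and $w>E_0$, $A^*$ is the first Borchardt iterate of $u$. By Theorem~\ref{thm:main} and
homogeneity, the two sides agree at $\mathrm{i}$ times every such point. These points form a set of
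uniqueness.
\end{proof}

The density of states at any energy is thus the boundary value of
$-\pi^{-1}\,\mathrm{Im}\,\big(1/\cB(A^*)\big)$.

\emph{(iii) Numerical illustrations.} None of these is used in the proofs. At the isotropic band edges,
the iterations return Watson's three constants~\cite{Watson}:
\[
\frac1{\sqrt2\,\cB(3,1,1,1)}\approx0.505462,\qquad
\frac1{\cB(0,4,4,4)}\approx0.448220,\qquad
\frac1{\cM(0,0,0,0;4)}\approx1.39320.
\]
For $(a_1,a_2,a_3)=(1,2,3)$ and $w=10$, formula \eqref{eq:main} and the moment series of \eqref{eq:G}
both give $G\approx0.1084041$.

\section{Conclusion}
The simple cubic Green's function with three arbitrary couplings is the reciprocal of a Borchardt mean. It
is parametrized by genus-two theta constants, and it reduces to elliptic integrals exactly when two
couplings coincide. The fully anisotropic face-centered lattice is given by the same mean, and the whole
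eight-parameter family \eqref{eq:P} by the five-term mean $\cM$.

No statement depends on a guessed operator or on a computer calculation. The evaluations of
Section~\ref{sec:closed} are elementary, Section~\ref{sec:modular} adds the classical duplication and Thomae
formulas, and the Galois group rests on the Siegel--Kolchin theorem and standard differential algebra. We
have treated the Green's function at the origin only. The Galois group and the explicit curve have been
determined for the simple cubic lattice, and not for the general band \eqref{eq:P}.

\end{document}
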